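\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname*{lcm}}

\begin{document}

\pagestyle{plain}
\title{Bernstein--Sato polynomials of free hyperplane arrangements
are not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we show that the Bernstein--Sato polynomial $b_f(s)$ of a
free hyperplane arrangement $f$ is not determined by its intersection
lattice. The set of roots of $b_f$ is so determined, by results of Bath
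\cite{Ba} and Wu \cite{Wu1}, which build on work of Maisonobe \cite{Ma}.
Bath left open whether the multiplicities are combinatorial too, and Wu
conjectured that they are (\cite{Wu1}, Section 1). We disprove this
conjecture in every rank $n\ge 4$, and prove it in rank $n\le 3$.

More precisely, for each even $n\ge 4$ we construct a connected family of
supersolvable arrangements of $d=n(n+1)$ hyperplanes in $\C^n$, all with
the same lattice, and compute the multiplicity of the root $-n/d$ for
every member. This multiplicity takes all the values $1,2,\dots,n/2$.
The closest earlier result is due to Walther \cite{Wa}, who found two
arrangements with the same lattice whose Bernstein--Sato polynomials
differ by the root $-16/9$. His arrangements are not free. The fact that
$-n/d$ is a root for every indecomposable arrangement was recently
established by Davis and Yang \cite{DY} and by Wu \cite{Wu2}.

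Our method is taken from Etingof's paper \cite{E} on rational Cherednik
algebras. There an algebraic question is answered by continuing a power
of the Coxeter discriminant analytically in the exponent. Its behavior
along the strata is read off from a local factorization and from a
product formula for one integral, that of Macdonald and Mehta. We choose
arrangements for which a similar integral is a product of integrals in
one variable. The residues of the factors now depend on the moduli of the
arrangement, and can vanish.

Section 2 recalls what we need about arrangements and Bernstein--Sato
polynomials. The counterexamples are given in Section 3, and Section 4
treats rank at most three. In Section 5 we apply the same separation of
variables to two other invariants. We show that $-n/d$ need not be a pole
of $|f|^{2s}$, and that the pole order spectral sequence of a free
arrangement need not degenerate at $E_2$.

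\section{Preliminaries}

\subsection{Arrangements}

Our reference for arrangements is \cite{OT}. By an {\it arrangement} of
rank $n$ we mean a product $f$ of $d$ pairwise nonproportional linear
forms on $V=\C^n$ which span $V^*$. A {\it flat} is an intersection $X$
of some of the corresponding hyperplanes. Let $r_X$ be its codimension,
$f_X$ the product of the forms vanishing on $X$, and $d_X=\deg f_X$.
A flat $X\ne V$ is {\it dense} if the arrangement $f_X$ on $V/X$ is
{\it indecomposable}, i.e., is not a product of two arrangements in
disjoint sets of linear coordinates. We write $\ord_X h$ for the order of
vanishing of a rational function $h$ along $X$.

The arrangement is {\it free} if the polynomial vector fields tangent to
all of its hyperplanes form a free $\C[V]$-module. By K. Saito's
criterion, this holds if there are $n$ such fields whose determinant is
a nonzero constant multiple of $f$.

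Blowing up the dense flats in order of increasing dimension gives a
projective morphism $\pi:Y\to V$, which is an isomorphism over
$\{f\ne0\}$ (see \cite{DP}). The variety $Y$ is smooth, and
$E=\pi^{-1}\{f=0\}$ is a simple normal crossing divisor with one
component $E_X$ for each dense flat $X$. Along $E_X$, the function
$\pi^*h$ has order $\ord_Xh$, and the pullback of the volume form $\dd\x$
has order $r_X-1$.

\subsection{Bernstein--Sato polynomials}

Let $D$ be the Weyl algebra of $V$. The polynomial $b_f(s)$ is the monic
generator of the ideal of all $b\in\C[s]$ with
$b(s)f^s\in D[s]f^{s+1}$. Its roots are negative rational numbers
\cite{K}.

\begin{theorem}\label{known}
Let $f$ be a free arrangement of rank $n$.

(i) (\cite{Ba,Wu1}) The roots of $b_f$ are the numbers $-j/d_X$, where
$X$ is a dense flat and $j$ is an integer with $r_X\le j\le 2d_X-r_X$.

(ii) (\cite{NM}) One has $b_f(s)=\pm b_f(-s-2)$.

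(iii) (\cite{Sa}) The root $-1$ has multiplicity $n$.
\end{theorem}

So it remains to understand the multiplicities of the roots in $(-1,0)$.
Fix a rational number $0<\lambda<1$ and put $t=s+\lambda$. Let $R$ be the
localization of $\C[s]$ at the ideal $(t)$, and let
$$
\Lambda=(R\otimes D)f^{s+1}\ \subset\ R\otimes\C[V][f^{-1}]\,f^s.
$$
The multiplicity of $-\lambda$ in $b_f$ is the least $m\ge0$ such that
$f^s\in t^{-m}\Lambda$.

Let $0\ne h\in\C[V][f^{-1}]$. Call a dense flat $X$ {\it critical} for
$h$ if
$$
\lambda d_X\in\Z\qquad\text{and}\qquad \ord_Xh\le\lambda d_X-r_X .
$$
The next lemma is proved by the argument of Kashiwara \cite{K} and
Lichtin \cite{Li}. We give the proof, since we need to keep track of
multiplicities.

\begin{lemma}\label{KL}
Suppose that each point of $Y$ lies on at most $m$ divisors $E_X$ with
$X$ critical for $h$. Then $hf^s\in t^{-m}\Lambda$.
\end{lemma}

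\begin{proof}
Put $\kappa_X=\ord_Xh+r_X-1$. In the right $D_Y[s]$-module
$\mathcal N=\omega_Y(*E)[s]f^s$, let $\mathcal M$ be the submodule
generated by $\omega_Y(-\sum\kappa_XE_X)f^s$. Let $\sigma$ be the
$D_Y$-linear automorphism $\eta(s)f^s\mapsto\eta(s+1)f^{s+1}$ of
$\mathcal N$.

Near a point of $E$, choose analytic coordinates in which
$\pi^*f=\prod z_X^{d_X}$, the product being over the components through
this point. For $L\ge1$, the operator $\prod\partial_{z_X}^{Ld_X}$ sends
the monomial generator of $\sigma^L\mathcal M$ to that of $\mathcal M$,
multiplied by
$$
\pm\prod_X\prod_{j=1}^{Ld_X}(d_Xs+\kappa_X+j).
$$
If $B_L$ is the least common multiple of these polynomials over all
points of $E$, then $B_L\mathcal M\subset\sigma^L\mathcal M$. A flat $X$
contributes at most one factor vanishing at $s=-\lambda$, and it does so
only if it is critical. Hence $B_L$ vanishes at $-\lambda$ to order at
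most $m$.

Let $M$ be the image of the map
$$
\Gamma(V,\mathcal H^0\pi_+\mathcal M)\to
\Gamma(V,\mathcal H^0\pi_+\mathcal N)=\C[V][f^{-1},s]f^s\dd\x,
$$
regarded as a left module by dividing by $\dd\x$. It contains $hf^s$,
because $\pi^*(h\,\dd\x)f^s$ is a global section of $\mathcal M$. By
functoriality, $B_LM\subset\sigma^LM$. Since $\pi$ is projective, $M$ is
finitely generated over $D[s]$, so $M\subset D[s]f^{s+1-L}$ for some $L$.
For this $L$ we get $B_Lhf^s\in D[s]f^{s+1}$.
\end{proof}

\section{The main theorem - the case of rank at least four}

\subsection{Statement of the theorem}

Let $k\ge1$, and set
$$
n=2k+2,\qquad N=2k+3,\qquad\lambda=1/N .
$$
Let $x_0,y_0,\dots,x_k,y_k$ be coordinates on $V=\C^n$, and define
$$
A_0=x_0y_0\prod_{j=1}^{(k+2)N-2}(jx_0-y_0),\qquad
A_i=x_iy_i(x_i-y_i)\quad(1\le i\le k).
$$
Let $Q=(Q_0,\dots,Q_{k-1})$ be a tuple of polynomials in one variable,
each of degree $2k$, with simple roots and with $Q_i(0)=1$. Put
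\begin{equation}\label{def}
q_i=x_{i+1}^{2k}\,Q_i(x_i/x_{i+1}),\qquad
f_Q=\prod_{i=0}^kA_i\prod_{i=0}^{k-1}q_i .
\end{equation}
This is an arrangement of $d=nN$ hyperplanes, so $\lambda=n/d$.

Set $Q_k=1$. For $0\le i\le k$, define numbers $c_{i,j}$ by
$$
Q_i(u)^{-\lambda}=\sum_{j\ge0}c_{i,j}u^j,\qquad c_{i,0}=1,
$$
and let $c_{i,j}=0$ for $j<0$.

\begin{theorem}\label{main}
(i) The arrangement $f_Q$ is free and supersolvable, and its intersection
lattice does not depend on $Q$.

(ii) The multiplicity of $-n/d$ as a root of $b_{f_Q}$ equals
$$
\mu(Q)=\max\ \#\{i\mid c_{i,j_i}\ne0\},
$$
where the maximum is over all sequences of integers
$k\ge j_0>j_1>\dots>j_k$.
\end{theorem}

\begin{corollary}\label{cor}
The multiplicity of $-n/d$ in $b_{f_Q}$ takes each of the values
$1,\dots,n/2$. In every rank $\ge4$ there are free arrangements with the
same intersection lattice and different Bernstein--Sato polynomials.
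\end{corollary}

\begin{proof}
Choose $I\subset\{0,\dots,k-1\}$. For $i\in I$ take $Q_i$ generic, so
that $c_{i,k-i}\ne0$. For the other $i<k$ take $Q_i=1-u^{2k}$. The
sequence $j_i=k-i$ shows that $\mu(Q)\ge|I|+1$. If $i\notin I$ and
$j\le k$, then $c_{i,j}\ne0$ only for $j=0$. A strictly decreasing
sequence takes the value $0$ at most once, so $\mu(Q)=|I|+1$.

To obtain odd ranks, multiply by a new variable $z$. This preserves
freeness. It does not change the multiplicity of $-\lambda$, since
$b_{zf}$ divides $(s+1)b_f$ and, by localization at $z\ne0$, is divisible
by $b_f$.
\end{proof}

\begin{example}
For $k=1$ and $a>0$, we get the real arrangements of $20$ hyperplanes in
$\C^4$
$$
x_0y_0\prod_{j=1}^{13}(jx_0-y_0)\cdot x_1y_1(x_1-y_1)(x_1-x_0)(x_1+ax_0).
$$
They are free with exponents $(1,2,3,14)$, and they all have the same
oriented matroid. Here $c_{0,1}=(1-a)/5$. So $-1/5$ is a simple root if
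$a=1$, and a double root otherwise.
\end{example}

\begin{remark}
The tuples $Q$ form a connected set. By Randell's theorem \cite{R}, all
the arrangements $f_Q$ with a given $k$ have the same topological type.
Thus the topology of a free arrangement does not determine $b_f$ either.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

We write $f=f_Q$ and $\mu=\mu(Q)$.

\subsubsection{The lattice}

Let $\mathcal T$ be the tree whose vertices are the variables, with $x_i$
joined to $y_i$ and to $x_{i+1}$. The factors of $f$ are all the
variables, together with some binomials. Each binomial involves the two
ends of an edge of $\mathcal T$.

Let $X$ be a flat, and let $Z$ be the set of variables vanishing on $X$.
Consider the binomials of a given edge. If both ends lie in $Z$, all of
them vanish on $X$. If exactly one end lies in $Z$, none of them does. If
neither end lies in $Z$, at most one does. Conversely, choose any set $Z$
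of variables, and at most one binomial for each edge disjoint from $Z$.
As $\mathcal T$ has no cycles, the ratios of the variables along these
edges can be prescribed independently, so this choice comes from a flat.
Hence the lattice does not depend on $Q$.

The arrangement $f_X$ has one direct factor for each connected component
of $Z$, and one for each chosen binomial. Therefore a dense flat is
either a hyperplane, or the coordinate subspace $X_Z$ defined by a
connected set $Z$ of vertices.

Let
$$
\theta_i=\sum_{l\le i}(x_l\partial_{x_l}+y_l\partial_{y_l}).
$$
The vector fields $q_i\theta_i$ ($i<k$), $\theta_k$ and
$(A_i/x_i)\partial_{y_i}$ ($i\le k$) are tangent to all the hyperplanes.
Their matrix is block triangular with determinant $\pm f$, so $f$ is
free. Two hyperplanes involving a leaf of $\mathcal T$ meet inside the
coordinate hyperplane of the adjacent vertex. Removing the leaves one at
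a time, we see from \cite{BEZ}, Theorem 4.3, that $f$ is supersolvable.
This proves (i).

\subsubsection{Separation of variables}

For $0\le i\le k$, let
$$
X_i=\{x_l=y_l=0\ \text{ for all }l\le i\}.
$$
Writing $r_i,d_i$ for $r_{X_i},d_{X_i}$, we have
$$
r_i=2i+2,\qquad d_i=(k+2+i)N,\qquad \lambda d_i-r_i=k-i.
$$
Introduce the coordinates
$$
u_i=x_i/x_{i+1}\quad(i<k),\qquad u_k=x_k,\qquad v_i=y_i/x_i .
$$
Then $x_i=u_iu_{i+1}\cdots u_k$ and $\theta_i=u_i\partial_{u_i}$, and
\begin{equation}\label{sep}
f=\prod_{i=0}^ku_i^{d_i}Q_i(u_i)A_i(1,v_i),\qquad
\dd\x=\pm\prod_{i=0}^ku_i^{r_i-1}\dd u_i\,\dd v_i .
\end{equation}
This is an instance of the known product decomposition of the complement
of a parallel connection of arrangements, see \cite{FP}.

For a monomial $g$ in the variables $x_l,y_l$, put
$$
j_i(g)=k-i-\ord_{X_i}g .
$$
The number $\ord_{X_i}g$ is the exponent of $u_i$ in $g$. These exponents
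can form any nondecreasing sequence of nonnegative integers. So the
sequences $(j_i(g))$ are exactly those in Theorem \ref{main}, and each of
them comes from a monomial in the $x_l$ alone.

Let $\mathcal O_i$ be the ring of rational functions on $\mathbb P^1$
with poles only at the roots of $Q_i$. In particular, they are regular at
$0$ and $\infty$, and $\mathcal O_k=\C$.

\begin{lemma}\label{crit}
Let $h=g\prod_i\phi_i(u_i)$, where $g$ is a monomial and
$0\ne\phi_i\in\mathcal O_i$. Then every critical flat for $h$ is one of
the $X_i$ for which $\ord_{u=0}\phi_i\le j_i(g)$.
\end{lemma}

\begin{proof}
Hyperplanes are not critical, as $\lambda\notin\Z$. So consider
$X=X_Z$, where $Z$ is connected and contains $p\ge1$ of the variables
$x_l$. Since the $\phi_i$ are regular at $0$ and $\infty$, we have
$\ord_Xh\ge0$.

If $Z$ does not contain both $x_0$ and $y_0$, then
$d_X\le3p+2k(p-1)<Np\le Nr_X$. Thus $\lambda d_X-r_X<0$, and $X$ is not
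critical.

Otherwise $Z$ is obtained from $\{x_0,y_0,\dots,x_i,y_i\}$, for some $i$,
by removing $e\le k$ of the variables $y_1,\dots,y_i$. Then
$d_X=d_i-2e$, which is divisible by $N$ only if $e=0$, i.e., $X=X_i$.
Finally, $\ord_{X_i}h=\ord_{X_i}g+\ord_{u=0}\phi_i$, and this is at most
$k-i$ exactly when $\ord_{u=0}\phi_i\le j_i(g)$.
\end{proof}

\subsubsection{Integrals in one variable}

Fix $i<k$ and $j\in\Z$. Call a polygonal path $\gamma$ in $\C$
{\it admissible} if its ends are zeros of $uQ_i(u)$ and it meets no such
zero in between. Choosing branches along $\gamma$, set
$$
J_{i,j}(\gamma,s)=\int_\gamma u^{d_it-j-1}Q_i(u)^s\,\dd u .
$$
This converges for large ${\rm Re}(s)$ and extends meromorphically in
$s$.

\begin{lemma}\label{one}
There is an admissible path $\gamma$ such that $J_{i,j}(\gamma,s)$ has a
simple pole at $s=-\lambda$ if $c_{i,j}\ne0$, and is holomorphic and
nonzero there if $c_{i,j}=0$.
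\end{lemma}

\begin{proof}
If $c_{i,j}\ne0$, take a path from $0$ to a root of $Q_i$, with
$Q_i^s=1$ at $0$. Expanding $Q_i^s$ at $u=0$, we find a simple pole with
residue $c_{i,j}/d_i$.

Now let $c_{i,j}=0$. Let $\Sigma$ be the set of roots of $Q_i$, with $0$
added if $j<0$. If $\gamma$ has its ends in $\Sigma$, then $J_{i,j}$ is
holomorphic at $-\lambda$, with value $\int_\gamma\eta$, where
$\eta=u^{-j-1}Q_i^{-\lambda}\dd u$. Suppose that all these values are
zero. Then
$$
\Psi(u)=Q_i(u)^{\lambda}\int_\rho^u\eta,\qquad\rho\in\Sigma,
$$
where one branch of $Q_i^\lambda$ is used along the whole path, depends
neither on $\rho$, nor on the path, nor on the branch. This function is
holomorphic on $\C^*$, vanishes at the roots of $Q_i$, and has moderate
growth at $0$ and $\infty$. Hence $\Psi=Q_iS$ for a Laurent polynomial
$S$, and differentiation gives
\begin{equation}\label{ode}
Q_iS'+(1-\lambda)Q_i'S=u^{-j-1}.
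\end{equation}

Let $\alpha\le\beta$ be the lowest and highest exponents in $S$. Since
$2k\lambda\notin\Z$, we have $\beta+2k(1-\lambda)\ne0$. So the left side
of (\ref{ode}) has a nonzero term of degree $\beta+2k-1$, and
$\beta=-j-2k$. If $j\ge0$, it follows that $\alpha<0$. If $j<0$, then
$\Psi(0)=0$, so $\alpha>0$. In both cases $\alpha\ne0$, and the left side
of (\ref{ode}) has a second nonzero term, of degree $\alpha-1$. This is a
contradiction.
\end{proof}

\subsubsection{The lower bound}

\begin{proposition}\label{lower}
The multiplicity of $-\lambda$ in $b_f$ is at least $\mu$.
\end{proposition}

\begin{proof}
Choose a monomial $g$ in the $x_l$ such that the sequence $j_i=j_i(g)$
attains the maximum $\mu$. For $i<k$, let $\gamma_i$ be the path given by
Lemma \ref{one} for $j=j_i$. Let $C$ be the chain in $V$ parametrized by
$$
u_i\in\gamma_i\quad(i<k),\qquad u_k\in[0,\infty),\qquad v_i\in[0,1].
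$$
By (\ref{sep}), $f$ vanishes on the boundary of $C$, and in the interior
it has a branch of the logarithm with bounded imaginary part. On $C$, all
the coordinates $x_l,y_l$ are bounded by a constant multiple of $x_k$.
Our analog of the Macdonald--Mehta integral is
$$
F(s)=\int_Cf^s\,g\,e^{-x_k}\dd\x .
$$
By (\ref{sep}), for large ${\rm Re}(s)$ we have
$$
F(s)=\pm\,\Gamma(d_kt-j_k)\prod_{i=0}^{k-1}J_{i,j_i}(\gamma_i,s)
\prod_{i=0}^k\int_0^1A_i(1,v)^s\dd v .
$$
At $s=-\lambda$, the integrals over $[0,1]$ converge and are positive.
Since $j_k\le0$, the Gamma factor has a pole if $j_k=0$, i.e., if
$c_{k,j_k}\ne0$, and is finite and nonzero otherwise. Therefore $F$ has
a pole of order $\mu$ at $-\lambda$.

Now write $b_f(s)f^s=P(s)f^{s+1}$ with $P\in D[s]$, and let $P^*$ be the
formal adjoint of $P$. For large ${\rm Re}(s)$, Stokes' formula on $C$
has no boundary terms, so
$$
b_f(s)F(s)=\int_Cf^{s+1}\,P^*(s)(ge^{-x_k})\,\dd\x .
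$$
The right side is holomorphic for ${\rm Re}(s)>-1$. Hence $b_f$ vanishes
at $-\lambda$ to order at least $\mu$.
\end{proof}

\subsubsection{The upper bound}

Here we carry out algebraically the integrations by parts which compute
the residues of the integrals $J_{i,j}$.

\begin{proposition}\label{upper}
One has $f^s\in t^{-\mu}\Lambda$.
\end{proposition}

\begin{proof}
Let $\vartheta=u\partial_u$. For a polynomial $P\in\C[s][T]$, put
$$
\phi_{i,P}=Q_i^{-s}\cdot P(\vartheta)(Q_i^s).
$$
This lies in $\mathcal O_i[s]$, since $\mathcal O_i$ is stable under
$\vartheta$ and contains $\vartheta(Q_i)/Q_i$. For a monomial $g$ and a
tuple $\mathbf P=(P_0,\dots,P_k)$ of such polynomials, let
$$
[g,\mathbf P]=g\prod_{i=0}^k\phi_{i,P_i}(u_i)\cdot f^s .
$$
We show that all the elements $[g,\mathbf P]$ lie in $t^{-\mu}\Lambda$,
by induction on
$$
w(g)=\sum_i\max(j_i(g)+1,0).
$$
The proposition is the case $g=1$, $P_i=1$.

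Fix $g$, and write $j_i=j_i(g)$ and $I=\{i\mid j_i\ge0\}$. (The base of
the induction is the case $I=\emptyset$ of what follows.) We have
$\sum_{l\le i}(\partial_{x_l}x_l+\partial_{y_l}y_l)=\theta_i+r_i$, and
$r_i+\ord_{X_i}g+d_is=d_it-j_i$. So (\ref{sep}) gives
\begin{equation}\label{parts}
\sum_{l\le i}\left(\partial_{x_l}[x_lg,\mathbf P]
+\partial_{y_l}[y_lg,\mathbf P]\right)=[g,\mathbf P'],
\end{equation}
where $\mathbf P'$ is obtained from $\mathbf P$ by multiplying $P_i$ by
$T-j_i+d_it$.

If $i\in I$ and $l\le i$, then $w(x_lg)=w(y_lg)<w(g)$. In this case the
left side of (\ref{parts}) lies in $t^{-\mu}\Lambda$, by the induction
hypothesis. Thus, modulo $t^{-\mu}\Lambda$, we may replace each $P_i$
with $i\in I$ by the scalar $P_i(j_i-d_it)\in\C[s]$. It therefore
suffices to treat one choice of these $P_i$ for which the scalars are
units of $R$, the other $P_i$ being arbitrary. We take
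$$
P_i=T(T-1)\cdots(T-j_i+1),\qquad i\in I;
$$
the corresponding scalar equals $j_i!$ at $t=0$.

With this choice,
$\phi_{i,P_i}=Q_i^{-s}u^{j_i}\partial_u^{j_i}(Q_i^s)$. At $t=0$, this
function is $j_i!\,c_{i,j_i}u^{j_i}+O(u^{j_i+1})$. So for each $i\in I$
with $c_{i,j_i}=0$ we can write
$$
\phi_{i,P_i}=\psi_i+t\chi_i,\qquad \psi_i\in\mathcal O_i,\quad
\chi_i\in\mathcal O_i[s],\quad\ord_{u=0}\psi_i>j_i .
$$
Substitute this into $[g,\mathbf P]$ and expand. A term containing $e$ of
the factors $t\chi_i$ is a $\C[s]$-linear combination of elements
$t^ehf^s$, with $h$ as in Lemma \ref{crit}. By that lemma, a critical
flat for $h$ is some $X_i$, where either $c_{i,j_i}\ne0$ or $i$ is one of
the $e$ chosen indices. So there are at most $\mu+e$ critical flats, and
Lemma \ref{KL} gives $t^ehf^s\in t^{-\mu}\Lambda$. This completes the
induction.
\end{proof}

Propositions \ref{lower} and \ref{upper} together give Theorem
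\ref{main}(ii).

\section{The main theorem - the case of rank at most three}

\subsection{Statement of the theorem}

An arrangement of rank $3$ is a set of $d$ lines in $\mathbb P^2$. For an
intersection point $p$ of these lines, let $m_p$ be the number of lines
through $p$.

\begin{theorem}\label{three}
Let $f$ be an indecomposable arrangement of rank $3$, and let
$0<\lambda<1$. Then $-\lambda$ has multiplicity at most $2$ in $b_f$. The
multiplicity is $2$ if and only if $\lambda d\in\Z$ and
$\lambda m_p\in\Z_{\ge2}$ for some $p$.
\end{theorem}

\begin{corollary}\label{formula}
If $f$ is a free indecomposable arrangement of rank $3$, then
$$
b_f(s)=(s+1)\prod_{j=3}^{2d-3}\Big(s+\frac jd\Big)\cdot
\lcm_p\prod_{j=2}^{2m_p-2}\Big(s+\frac j{m_p}\Big).
$$
For every free arrangement of rank at most $3$, the intersection lattice
determines $b_f$.
\end{corollary}

\begin{proof}
The two sides have the same roots and multiplicities in $[-1,0)$, by
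Theorems \ref{known} and \ref{three}, and both are symmetric about $-1$.
If $f$ has rank at most $2$, or is decomposable of rank $3$, then at most
one dense flat is not a hyperplane. By Lemma \ref{KL} the roots in
$(-1,0)$ are then simple, so Theorem \ref{known} determines $b_f$.
\end{proof}

The bound on the multiplicity and special cases of the formula (for
instance, $d\le7$ with all $m_p\le3$) are due to M. Saito \cite{Sa}, who
used Hodge theory and Aomoto complexes. The theorem is included here to
show that the rank in Corollary \ref{cor} cannot be lowered.

\subsection{Proof of Theorem \ref{three}}

The only possible critical flats for $h=1$ are the origin, if
$\lambda d\in\Z$, and the points $p$ with $\lambda m_p\in\Z_{\ge2}$. The
divisors of two different points are disjoint. So Lemma \ref{KL} gives
the bound and the necessity of the condition.

Conversely, let the condition hold at $p$. Choose coordinates $x,y,z$
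with $p=(0:0:1)$. The monomial
$$
g=x^{\lambda m_p-2}z^{\lambda(d-m_p)-1}
$$
has nonnegative integer exponents and degree $\lambda d-3$. Consider the
Gaussian integral
$$
F(s)=\int_{\C^3}|f|^{2s}|g|^2e^{-|\x|^2},
$$
taken with respect to Lebesgue measure. Applying the functional equation
twice in the holomorphic variables, we get
$b_f(s)b_f(s+1)|f|^{2s}=P(s)(f^2|f|^{2s})$ for some $P\in D[s]$. Hence
$b_f(s)b_f(s+1)F(s)$ is holomorphic for ${\rm Re}(s)>-1$. Since
$b_f(1-\lambda)\ne0$, it is enough to show that $F$ has a double pole at
$-\lambda$.

Integration along the lines through the origin gives
$F(s)=\Gamma(td)J(s)$, where $J$ is an integral over $\mathbb P^2$. In an
affine chart, its integrand is a positive constant times
$|f|^{2s}|g|^2|\x|^{-2td}$. Cut $J$ into pieces by a partition of unity
which is constant near each intersection point. The pieces supported away
from these points are holomorphic for ${\rm Re}(s)>-1$.

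In affine coordinates centered at an intersection point $q$, we have
$f=f_qG$, where $f_q$ is homogeneous of degree $m_q$ and $G(0)\ne0$. The
piece at $q$ is $\int_{\C^2}|f_q|^{2s}\varphi_s$, where the test function
$\varphi_s$ depends holomorphically on $s$. Near the origin, up to a
positive constant,
$$
\varphi_{-\lambda}=|\psi|^2,\qquad\psi=gG^{-\lambda},
$$
and $\psi$ is holomorphic. Use polar coordinates and the Taylor expansion
of $\varphi_s$. By invariance under the circle group, only the terms of
bidegree $(j,j)$ contribute to the poles, and the radial integral of such
a term is $1/(2m_qs+2j+4)$. So the piece is holomorphic at $-\lambda$
unless $j=\lambda m_q-2$ is a nonnegative integer. In that case it has at
most a simple pole, with residue a positive multiple of
$$
\int_{S^3}|f_q|^{-2\lambda}|\psi_j|^2,
$$
where $\psi_j$ is the part of $\psi$ of degree $j$. This integral
converges because $f_q$ is reduced and $\lambda<1$.

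All these residues are nonnegative. For $q=p$ we have
$\psi_j=G(0)^{-\lambda}x^j$, so the residue is positive. Thus $J$ has a
pole at $-\lambda$, and $F$ has a double pole. \qed

\section{Application: complex powers and the pole order spectral sequence}

In this section $V=\C^4$, and
$$
f_0=x_0y_0\prod_{j=1}^6(jx_0-y_0)\cdot x_1y_1(x_1-y_1)(x_1-x_0).
$$
The arrangement $f_0$, and the arrangements $f_0\cdot(x_1-ax_0)$ for
$0<a<1$, are indecomposable. They are free, and the lattice of the latter
does not depend on $a$, by the proof of Theorem \ref{main}(i).

\subsection{Poles of $|f|^{2s}$}

Shi and Zuo \cite{SZ} approached the root $-n/d$ through the poles of the
distribution $|f|^{2s}$ on $\C^n$. Davis, L\H{o}rincz and Yang \cite{DLY}
showed that, for a general polynomial, a root of $b_f$ need not be such a
pole. We show that this can happen for the root $-n/d$ of a free
arrangement, and that the set of poles is not combinatorial.

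\begin{theorem}
Let $f=f_0\cdot(x_1-ax_0)$, so that $n/d=4/13$. There are values
$a\in(0,1)$ for which $|f|^{2s}$ has a pole at $-4/13$, and there is a
value for which it does not.
\end{theorem}

\begin{proof}
Give each linear factor $\alpha$ of $f$ its own exponent $s_\alpha$. By
pulling back to $Y$, one sees that the distribution
$\prod|\alpha|^{2s_\alpha}$ on the unit sphere is holomorphic wherever
$\sum_{\alpha|_X=0}s_\alpha\notin\Z$ for all dense $X\ne0$. This holds at
the point where all $s_\alpha=-4/13$, because $d_X<13$. Let $J$ be the
integral of this distribution over the sphere. Polar coordinates show
that $|f|^{2s}$ has a pole at $-4/13$ if and only if $J\ne0$ at this
point.

When $\sum s_\alpha=-4$ and the integral converges, $J$ is a positive
constant times the integral over the chart $x_0=1$. Put $x_1=w$ and
$y_1=wv$. For suitable exponents this integral becomes
$$
\int_\C\prod_{j=0}^6|y_0-j|^{2\sigma}\cdot
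\int_\C|v(1-v)|^{2\sigma'}\cdot
\int_\C|w|^{2\nu}|w-1|^{2\tau}|w-a|^{2\tau},
$$
where $\sigma,\sigma',\nu,\tau$ are independent parameters. The three
factors converge on a nonempty open set of parameters, so the
factorization continues analytically to our point
$\sigma=\sigma'=\tau=-4/13$, $\nu=1/13$. There the first factor converges
and is positive. Recall the complex beta integral
$$
\int_\C|w|^{2p-2}|1-w|^{2q-2}=\pi\,\gamma(p)\gamma(q)\gamma(1-p-q),
\qquad\gamma(p)=\frac{\Gamma(p)}{\Gamma(1-p)}.
$$
It shows that the second factor is $\pi\gamma(9/13)^2\gamma(-5/13)\ne0$.
The continuation of the third factor to ${\rm Re}(\nu+2\tau)<-1/2$ is
$$
K(a)=\int_\C\left(|w|^{2\nu}|w-1|^{2\tau}|w-a|^{2\tau}
-\mathbf 1_{|w|>1}|w|^{2\nu+4\tau}\right)-\frac{\pi}{\nu+2\tau+1}.
$$
At our point $\nu+2\tau=-7/13$, $\nu>0$ and $4\tau>-2$. So the integrands
are uniformly integrable for $a\in[0,1]$, and $K$ is a continuous real
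function on $[0,1]$. By the beta integral,
$$
K(0)=\pi\gamma(\tfrac{10}{13})\gamma(\tfrac9{13})\gamma(-\tfrac6{13}),
\qquad
K(1)=\pi\gamma(\tfrac{14}{13})\gamma(\tfrac5{13})\gamma(-\tfrac6{13}).
$$
The function $\gamma$ is positive on $(0,1)$ and negative on $(1,2)$.
Hence $K(0)$ and $K(1)$ are nonzero and of opposite signs, which proves
both claims.
\end{proof}

\subsection{The pole order spectral sequence}

This spectral sequence starts from the cohomology $E_1$ of the complex
$(\Omega^\bullet(V),\dd f\wedge)$, and its first differential is induced
by $\dd$. It converges to the cohomology of the Milnor fiber $\{f=1\}$,
graded by the pole order filtration. Dimca and Sticlaru \cite{DS}
conjectured that for any arrangement one has $E_2=E_\infty$ on the
$n$-forms of degree at most $2d$.

Consider the $n$-forms of degree $n$. There $E_2$ is the quotient of
$\C\,\dd\x$ by the divergences of the linear vector fields which kill
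$f$. The term $E_\infty$ is the span of the class of
$\omega=\iota_\theta\dd\x$ in $H^{n-1}(\{f=1\},\C)$, where $\theta$ is
the Euler field. Xie and Yu \cite{XY} proved that this class is nonzero
for indecomposable nonresonant arrangements.

\begin{proposition}
For $f=f_0$, on the $4$-forms of degree $4$ one has $E_2=\C$ and
$E_\infty=0$.
\end{proposition}

\begin{proof}
A linear vector field which kills $f$ has every factor of $f$ as an
eigenvector. So it is a multiple of $\theta$, and hence is zero. Thus
$E_2=\C$.

In the coordinates $u=x_0/x_1$, $v_i=y_i/x_i$, we have
$\omega=\pm x_1^4u\,\dd u\,\dd v_0\,\dd v_1$. On $\{f=1\}$, the function
$x_1^4$ is locally $u^{-8/3}(1-u)^{-1/3}$ times a function of $v_0,v_1$.
Since
$$
\dd\left(u^{-2/3}(1-u)^{2/3}\right)=-\tfrac23u^{-5/3}(1-u)^{-1/3}\dd u,
$$
the restriction of $\omega$ is the differential of the regular form
$\mp\frac32x_1^4u^2(1-u)\,\dd v_0\,\dd v_1$.
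\end{proof}

\begin{remark}
Arrangements of a similar shape appear in Veys' appendix to \cite{BSY},
as examples in which $-n/d$ is not a pole of the topological zeta
function.
\end{remark}

\end{document}
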